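\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{statement}{}[section]
\newenvironment{theorem}{\begin{statement}{\bf Theorem.}}{\end{statement}}
\newenvironment{proposition}{\begin{statement}{\bf Proposition.}}{\end{statement}}
\newenvironment{lemma}{\begin{statement}{\bf Lemma.}}{\end{statement}}
\newenvironment{corollary}{\begin{statement}{\bf Corollary.}}{\end{statement}}
\newenvironment{question}{\begin{statement}{\bf Question.}}{\end{statement}}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathfrak o}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sT}{\mathcal T}
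\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\sZ}{\mathcal Z}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\title{Singular fibres of isotropic Grassmannian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Mori fibre spaces over curves with smooth total space whose general fibre is an orthogonal or symplectic Grassmannian, apart from the maximal and nearly maximal ones. They are the relative isotropic Grassmannians of bilinear forms with simple degenerations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\varphi\colon X\to C$ be an elementary Mori contraction from a complex manifold onto a curve. A basic problem is to determine the special fibres of $\varphi$ from the general one. For the two simplest Fano manifolds the answer is classical.

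\begin{theorem} \cite[(2.12)]{Fuj87}, \cite[(11.8)]{Fuj90a} \label{thmfujita}
If the general fibre of $\varphi$ is a projective space, then $\varphi$ is a projective bundle. If it is a quadric of dimension at least three, then $X$ is a relative quadric in a projective bundle over $C$, and every singular fibre is a cone over a smooth quadric.
\end{theorem}

Fujita went on to treat del Pezzo manifolds \cite{Fuj90b}, among them $\Gr(2,5)$ and its hyperplane section. His arguments rest on the classification of polarised varieties of small $\Delta$-genus, so they require the index of the fibre to be close to its dimension. For most rational homogeneous spaces this is far from true. What is known for them concerns smooth special fibres:

\begin{theorem} \cite{Hwa97, HM98, HM02, HM05} \label{thmHM}
Let $S$ be a rational homogeneous space of Picard number one, other than the variety of lines on a five-dimensional quadric. If the general fibre of a smooth projective family over a disc is isomorphic to $S$, then so is every fibre.
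\end{theorem}

The exception was found by Pasquier and Perrin \cite{PP10}. Hwang and Li \cite{HL21} proved the same statement for odd symplectic Grassmannians, which are not homogeneous.

In this paper we assume only that the total space is smooth. We show that Theorem \ref{thmfujita} extends from quadrics to orthogonal and symplectic Grassmannians. For these varieties singular fibres do occur, and we determine all of them.

\subsection{Main results}
Fix an integer $k\geq 2$. Let $b$ be a bilinear form on a vector space $V$ of dimension $N$, of one of the following types:
\begin{itemize}
\item[(O)] $b$ is symmetric and nondegenerate, and $N\geq 2k+5$;
\item[(S)] $b$ is alternating of maximal rank, and $N\geq 2k+1$.
\end{itemize}
We denote by $S=\IG(V,b)\subset\Gr(k,V)$ the variety of isotropic $k$-dimensional subspaces. It is a Fano manifold whose Picard group is generated by the Pl\"ucker bundle. Its index $\iota$ is $N-k-1$ in case (O) and $N-k+1$ in case (S). In case (S) with $N$ odd it is an odd symplectic Grassmannian \cite{Mih07}.

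A vector bundle $\sV$ on a smooth curve, together with a form $b$ with values in a line bundle that is generically of type (O) or (S), defines in the same way a subscheme $\IG(\sV,b)\subset\Gr(k,\sV)$. We say that $b$ has \emph{simple degenerations} if
\begin{itemize}
\item in case (O), its determinant has only simple zeros;
\item in case (S) with $N$ even, its Pfaffian has only simple zeros;
\item in case (S) with $N$ odd, it has rank $N-1$ at every point.
\end{itemize}
A general pencil of forms has this property.

\begin{theorem} \label{thmmain}
Let $X$ be a quasi-projective manifold, and let $\varphi\colon X\to C$ be an elementary contraction onto a curve with general fibre $S$. Then there are a vector bundle $\sV$ of rank $N$ on $C$ and a form $b$ on $\sV$ with simple degenerations such that
$$
X\simeq \IG(\sV,b)
$$
over $C$. Conversely, for every such pair $(\sV,b)$ the scheme $\IG(\sV,b)$ is a manifold, and its projection to $C$ is an elementary contraction.
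\end{theorem}

Let $S_0$ be the isotropic Grassmannian of a form of corank one in case (O), and of corank two in case (S) with $N$ even. It is singular exactly along the subspaces that contain the kernel of the form.

\begin{corollary} \label{corfibres}
In the situation of Theorem \ref{thmmain}, every smooth fibre is isomorphic to $S$. If $S$ is an odd symplectic Grassmannian, there is no singular fibre. In the other cases every singular fibre is isomorphic to $S_0$.
\end{corollary}

We do not use Theorem \ref{thmHM} or \cite{HL21}, so for algebraic families of these varieties we also get a new proof of rigidity. Some assumption on the singularities of $X$ is necessary, since $S$ degenerates to the cone over a hyperplane section.

Over a base of higher dimension the Pl\"ucker bundle need not exist globally. A condition on the length of the extremal ray can take its place.

\begin{theorem} \label{thmbase}
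Let $X$ be a quasi-projective manifold, and let $\varphi\colon X\to Y$ be an elementary contraction of length $\iota$ with general fibre $S$. Then the conclusion of Corollary \ref{corfibres} holds over the complement of a closed subset of codimension at least two in $Y$.
\end{theorem}

The difficulty is that the special fibre $X_0$ is not known to be normal or $\mathbb Q$-factorial, and lines through a general point of $X_0$ may meet its singular locus. We therefore use only those lines and planes that are defined over the local field of the base. They specialise without breaking and stay in the smooth locus of $\varphi$. In Section \ref{sectionlines} we show that they determine the limit of the variety of lines through a general point. In Section \ref{sectionbundle} we extend the tautological bundle across the generic point of $X_0$, and obtain $\sV$ by differentiating its sections. The study of the limiting tangent directions is the method of Hwang and Mok. In particular Lemma \ref{lemrelations}(b) and the first half of the proof of Lemma \ref{lemconstant} adapt arguments from \cite{HM98}.

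\subsection{Further developments}
Our theorems do not cover the Lagrangian Grassmannians ($N=2k$), the orthogonal Grassmannians with $N\leq 2k+4$, or the homogeneous spaces of other types. In the orthogonal case some restriction is needed: by \cite{PP10}, Theorem \ref{thmmain} is false for $(k,N)=(2,7)$. A Lagrangian Grassmannian contains no plane, so Lemma \ref{lemchains}(b) fails for it, and we leave the following open.

\begin{question}
Does Theorem \ref{thmmain} hold for alternating forms with $N=2k$?
\end{question}

\section{Notation and basic results}

Varieties are complex unless another field is specified, and $\PP(W)$ is the space of lines in $W$. A fibration is a projective surjective morphism of normal varieties with connected fibres of positive dimension. An elementary contraction is the contraction of a $K_X$-negative extremal ray. Its length is the smallest anticanonical degree of a contracted rational curve. We need two results on rational curves.

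\begin{theorem} \cite[Prop.~3.5]{HN13} \label{thmHN}
Let $P\to Y$ be an equidimensional fibration from a normal quasi-projective variety onto a manifold, with general fibre $\PP^d$. Let $A$ be a relatively ample $\mathbb Q$-Cartier divisor of degree $e\in\mathbb N$ on the lines of a general fibre. If $A\cdot\Gamma\geq e$ for every rational curve $\Gamma$ in a fibre, then $P\to Y$ is a projective bundle.
\end{theorem}

\begin{theorem} \cite[Thm.~3.3, Thm.~3.4]{Keb02} \label{thmkebekus}
Let $F$ be a projective variety, $L$ an ample line bundle and $x\in F$ a general point. Every $f\colon\PP^1\to F$ with $f(0)=x$ and $\deg f^*L=1$ satisfies $f'(0)\neq0$. Up to reparametrisation, only finitely many such maps have a given tangent direction.
\end{theorem}

Let now $(V,b)$ be of type (O) or (S) over a field $\K$ of characteristic zero. Let $E\subset V$ be a $\K$-point of $S$ with $E\cap\ker b=0$. The map
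$$
\beta\colon V/E\to E^*,\qquad v\mapsto b(v,\cdot)
$$
is surjective. Its kernel $G=E^\perp/E$ has dimension $r=N-2k$, and
$$
T_ES=\{u\in\Hom(E,V/E)\mid b(ue,e')+b(e,ue')=0\ \text{ for all } e,e'\in E\}.
$$
The lines of $S$ are the pencils $\ell(A,B)=\{E'\mid A\subset E'\subset B\}$, where $A$ is isotropic of dimension $k-1$ and $B\subset A^\perp$ has dimension $k+1$. In case (O) the space $B$ must also be isotropic. A line through $E$ has tangent direction $\lambda\otimes v$, where $A=\ker\lambda$ and $B=E+\K v$. We call the tangent vectors to lines \emph{null vectors}. Thus a nonzero $\lambda\otimes v$ is null if and only if
$$
v\in G \text{ and } b(v,v)=0\quad\text{in case (O)},\qquad \beta(v)\in\K\lambda\quad\text{in case (S)}.
$$
The null vectors span the subspace $D_E=\Hom(E,G)$ in case (O), and $D_E=T_ES$ in case (S). The variety $Z\subset\PP(D_E)$ of lines through $E$ is the product of $\PP(E^*)$ and a quadric in case (O). It is a $\PP^r$-bundle over $\PP(E^*)$ in case (S).

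\begin{lemma} \label{lemchains}
Suppose that $\K$ is a $C_1$-field.
\begin{itemize}
\item[(a)] $S$ has a $\K$-point, and any two $\K$-points are joined by a chain of $\K$-lines meeting in $\K$-points.
\item[(b)] Any two $\K$-lines through a $\K$-point $E$ are joined by a sequence of $\K$-lines through $E$ in which consecutive members lie in a $\K$-plane of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Every quadratic form in at least three variables over $\K$ is isotropic, so $S(\K)\neq\emptyset$. For the same reason, in a nondegenerate quadratic space of dimension at least five, every isotropic vector $g$ lies in an isotropic plane. This plane meets $g'^\perp$ for any other isotropic vector $g'$. Hence any two $\K$-points of the corresponding quadric are joined by at most two $\K$-lines.

(a) Given $E\neq E'$, choose $v\in E'\setminus E$ and a hyperplane $A\subset E$ with $E\cap E'\subset A\subset v^\perp$. The points of $S$ containing $A$ form a linear space in case (S), and a quadric as above in case (O). So $E$ is joined to $A+\K v$, whose intersection with $E'$ is larger. Conclude by induction.

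(b) Lines with the same isotropic $B$ lie in the linear space $\PP(B^*)$. In case (S), lines with the same $A$ lie in the linear space $\PP(A^\perp/A)$, and an isotropic $B\supset E$ exists since $N>2k$. In case (O), apply the first paragraph to $G$: an isotropic plane $W/E\subset G$ gives the plane $\PP(W/A)\subset S$.
\end{proof}

\begin{lemma} \label{lemgeneric}
Let $X\to C$ be a fibration onto a curve with general fibre $S$. Then its generic fibre is $\IG(V,b)$ for a form of type (O) or (S) over $\C(C)$. In particular there is a section.
\end{lemma}

\begin{proof}
The generic fibre is a twisted form of $S$. By \cite{Dem77}, and by \cite{Mih07} in the odd symplectic case, $\Aut(S)$ is the quotient of the isometry group of the form by $\pm1$. Tsen's theorem gives $H^2(\C(C),\mu_2)=0$, so every twisted form of $S$ comes from a twisted form of the bilinear space.
\end{proof}

From now on $\oo$ is the henselisation of the local ring of a smooth curve at a closed point, $t$ is a uniformiser and $\K$ is the fraction field. It is a $C_1$-field. The subscripts $\K$ and $0$ denote generic and special fibres. An element of a lattice is \emph{primitive} if it is not divisible by $t$. By Hensel's lemma, every closed point of the special fibre of a smooth $\oo$-scheme $W$ lies on a section. Therefore
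\begin{equation} \label{test}
\text{a function on $W_\K$ extends to $W$ if its value on every section lies in $\oo$.}
\end{equation}

\begin{lemma} \label{lemmodel}
Let $b$ be an $\oo$-valued form on a free $\oo$-module $\sV$, generically of type (O) or (S). Suppose that $b_0$ has corank at most one in case (O), and rank at least $2k$ in case (S). Then $M=\IG(\sV,b)$ is normal and flat over $\oo$, and $M_0$ is integral. Moreover $M$ is regular if and only if $b$ has simple degenerations.
\end{lemma}

\begin{proof}
The scheme $M\subset\Gr(k,\sV)$ is defined by the equations $b(e_i,e_l)=0$, where $e_1,\dots,e_k$ is a local frame of the tautological bundle, with $i\leq l$ in case (O) and $i<l$ in case (S). Stratify $M_0$ by $j=\dim(E\cap\ker b_0)$. The stratum $j=0$ is a vector bundle over the isotropic Grassmannian of $\sV_0/\ker b_0$, so it is irreducible of dimension $\dim S$. The other strata are smaller. The difference of dimensions is $N-2k$ in case (O), and $j(\operatorname{rk}b_0-2k+j)+j(j+1)/2$ in case (S). So $M$ is a flat local complete intersection over $\oo$, and $M_0$ is irreducible.

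At a point $E\in M_0$, choose the frame so that $e_1,\dots,e_j$ span $E\cap\ker b_0$. The equations with $l>j$ have independent differentials along the fibre. Each of the others has differential $(b/t)(e_i,e_l)\,dt$, where $b/t$ is the induced form on $\ker b_0$. Thus $M_0$ is generically smooth, hence integral, and $M$ is normal. Moreover $M$ is regular at $E$ if and only if there is at most one equation of the second kind and its differential is nonzero.

In case (O) this says that $\det b$ has order at most one. In case (S) every plane in $\ker b_0$ is contained in some $E$, so $M$ is regular if and only if $b/t$ vanishes on no such plane. This means that $\dim\ker b_0\leq1$, or that $\dim\ker b_0=2$ and the Pfaffian has order one.
\end{proof}

\section{Degenerations of lines} \label{sectionlines}

The main results will follow from the next statement, whose proof occupies this section and the following one.

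\begin{proposition} \label{propmain}
Let $\varphi\colon X\to C$ be a fibration from a quasi-projective manifold onto a curve, with general fibre $S$ and generically reduced fibres. Suppose that $-K_X$ is $\varphi$-ample and has degree at least $\iota$ on every rational curve in a fibre. Then $X\simeq\IG(\sV,b)$ for a form $b$ with simple degenerations.
\end{proposition}

Fix a point $c\in C$ and base change to the corresponding ring $\oo$, keeping the notation $X$. Then $X$ is regular, and $X_\K=\IG(V,b)$ by Lemma \ref{lemgeneric}. Let $U\subset X$ be the smooth locus of $X$ over $\oo$, and set $T=T_{U/\oo}$. Every $\K$-point of $X$ extends to a section. Since $t$ restricts to a uniformiser on this section, $dt$ does not vanish along it. Thus every section lies in $U$ (cf.\ \cite[3.1, Prop.~2]{BLR90}).

\begin{lemma} \label{lemlinear}
\begin{itemize}
\item[(a)] Let $\PP^d_\K\subset X_\K$ be a linear subspace. The normalisation of its closure is isomorphic to $\PP^d_\oo$, and it maps into $U$.
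\item[(b)] The fibre $X_0$ is integral, and the Pl\"ucker bundle extends to an ample line bundle $L$ on $X$.
\item[(c)] A nonzero effective divisor on $U_0$ has positive degree on the specialisation of every $\K$-line.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The subspace is defined over an \'etale neighbourhood of $c$. Apply Theorem \ref{thmHN} to the normalisation of its closure, with the pull-back of $-K_X$ and $e=\iota$. A projective bundle over $\oo$ is trivial. Every closed point of $\PP^d_\oo$ lies on a section, so it maps to $U$.

(b) By (a) and Lemma \ref{lemchains}(a), any two points of $U_0$ are joined inside $U_0$ by a chain of specialisations of $\K$-lines. So the smooth scheme $U_0$ is irreducible. It is dense in the generically reduced Cartier divisor $X_0$, which is therefore integral. As $X$ is regular, the Pl\"ucker bundle extends to a line bundle $L$. Since $X_0$ is principal, $L^{\otimes\iota}\simeq\sO_X(-K_X)$.

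(c) By (a), a divisor on $U_0$ has the same degree on the specialisations of two $\K$-lines in a $\K$-plane. By Lemma \ref{lemchains} the degree is then the same for all $\K$-lines. If the divisor is nonzero and effective, a suitable chain as in (b) contains a curve that meets it without being contained in it.
\end{proof}

Let $\sH\subset\Hom(\PP^1_\oo,U)$ be the open subscheme of maps $f$ such that $\deg f^*L=1$ and $f^*T$ is nef. The evaluation $\sH\to U$, $f\mapsto f(0)$, is smooth \cite[II.3.5]{Kol96}. Choose an affine open set $X^\circ\subset U$ that meets $X_0$ and has the following properties:
\begin{itemize}
\item every rational curve of degree one in $U_0$ that meets $X^\circ_0$ is free \cite[II.3.11]{Kol96};
\item Theorem \ref{thmkebekus} holds for $X_0$ at every point of $X^\circ_0$;
\item on $X^\circ_\K$ we have $E\cap\ker b=0$, and the spaces $D_E$ extend to a subbundle $D\subset T$ on $X^\circ$.
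\end{itemize}
We will shrink $X^\circ$ when necessary. For a section $\sigma$ of $X^\circ$, let $E\subset V$ be the corresponding subspace and $\sH_\sigma$ the fibre of $\sH$ over $\sigma$. The module $T_\sigma$ is a lattice in $T_ES$. Let $\sD_\sigma\subset D_\sigma$ be the submodule generated by the null vectors that lie in $T_\sigma$, and let $\sN_\sigma$ be the closure of the null cone in the affine space $\sD_\sigma$. A null vector is primitive in $\sD_\sigma$ if and only if it is primitive in $T_\sigma$.

\begin{proposition} \label{propcone}
Let $\sigma$ be a section of $X^\circ$. There are a lattice $\sE\subset E$ and a lattice $\sP$, in $G$ in case (O) and in $V/E$ in case (S), with the following properties.
\begin{itemize}
\item[(i)] $\sD_\sigma=T_ES\cap\Hom(\sE,\sP)$.
\item[(ii)] After multiplying $b$ by a power of $t$: in case (O) the form $b$ is integral on $\sP$ and its determinant has order at most one; in case (S) we have $\beta(\sP)=\sE^*$.
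\item[(iii)] The map $f\mapsto f'(0)$ is a smooth morphism $\sH_\sigma\to\sN_\sigma$, and every primitive null vector is the image of a section.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1. The lines through $\sigma$.}
Let $\sZ=\sH_\sigma/\Aut(\PP^1,0)$. It is an open subset of the space of pointed stable maps of degree one through $\sigma$. These maps have no automorphisms, so $\sZ$ is a smooth quasi-projective $\oo$-scheme, with generic fibre $Z$. By Lemma \ref{lemlinear}(a), every $\K$-point of $Z$ extends to a section of $\sZ$, and the pencil of lines through $E$ in a $\K$-plane extends to a morphism $\PP^1_\oo\to\sZ$. By Lemma \ref{lemchains}(b) the fibre $\sZ_0$ is connected, hence irreducible.

Let $\sT$ be the line bundle on $\sZ$ of tangent spaces at the marked point. By Theorem \ref{thmkebekus} it is a subbundle of $T_\sigma\otimes\sO_\sZ$, and the induced map $\tau\colon\sZ\to\PP(T_\sigma)$ is quasi-finite. By \eqref{test} we have $\sT\subset\sD_\sigma\otimes\sO_\sZ$. So $\tau$ lifts to a quasi-finite birational morphism from $\sZ$ to the closure $\overline Z$ of $Z$ in $\PP(\sD_\sigma)$. If $\overline Z$ is normal, this is an open immersion by Zariski's main theorem. Then (iii) follows, since $\sH_\sigma$ is a $\mathbb G_a$-torsor over the complement of the zero section in $\sT$.

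\emph{Step 2. The norm of a null vector is a product.}
Fix an absolute value on $\K$ with valuation ring $\oo$, so that every lattice defines a norm. On $Z$ we have $\sT=\sL_1\otimes\sL_2$, where the fibres of $\sL_1$ and $\sL_2$ at $[\lambda\otimes v]$ are spanned by $\lambda$ and $v$. Extend $\sL_1$ to a line bundle on the regular scheme $\sZ$, and set $\sL_2=\sT\otimes\sL_1^*$. At a $\K$-point $z=[\lambda\otimes v]$ these extensions define norms with
$$
\|\lambda\otimes v\|_{T_\sigma}=\|\lambda\|_z\,\|v\|_z .
$$
Consider a pencil $\PP^1_\oo\to\sZ$ along which $\lambda$ is constant. The pull-back of $\sL_1$ is trivial, and $\lambda$ is a constant multiple of a generator. So $\|\lambda\|_z$ is constant along the pencil. The $\K$-points of $Z$ with given $[\lambda]$ form a linear space, or a quadric as in the proof of Lemma \ref{lemchains}, so they are connected by such pencils. Hence $\|\lambda\|_z$ depends only on $\lambda$. In the same way $\|v\|_z$ depends only on $v$ if $v\in G$. If $v\notin G$, then $v$ determines $z$. We can therefore write
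$$
\|\lambda\otimes v\|_{T_\sigma}=\|\lambda\|\,\|v\|.
$$
Fixing an isotropic $v\in G$ of norm one, we see that $\|\lambda\|$ is the norm of a lattice $\sE^*\subset E^*$.

\emph{Step 3. Case (O).}
Let $\sP\subset G$ be generated by the isotropic vectors of norm at most one. Then $\sD_\sigma=\sE^*\otimes\sP$, which is (i). Scale $b$ so that it is integral on $\sP$ and nonzero modulo $t$. Its reduction has rank at least two, because $\sP$ is generated by isotropic vectors. The scheme $\overline Z$ is the product of $\PP(\sE^*)$ and the quadric $\mathcal Q\subset\PP(\sP)$ defined by $b$. Its special fibre is reduced, so it is normal. By Step 1 we obtain (iii), and every $\K$-point of $\mathcal Q$ specialises to a smooth point of $\mathcal Q_0$.

Write $\sP=\sP'\perp\sP''$, where $\sP'$ is unimodular and $b$ is divisible by $t$ on $\sP''$. Suppose that $\det b$ has order at least two. Then some primitive $g''\in\sP''$ satisfies $b(g'',g'')\in t^2\oo$. As $\sP'$ contains a hyperbolic plane, there is a $g'\in\sP'$ such that $g''+tg'$ is isotropic. This $\K$-point specialises to a singular point of $\mathcal Q_0$, a contradiction. This proves (ii).

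\emph{Step 4. Case (S).}
For $\lambda\neq0$, the function $\|\cdot\|$ is the norm of a lattice on $G_\lambda=\beta^{-1}(\K\lambda)$. Let $\sG\subset G$ be the unit ball. By \eqref{test}, $\sL_1$ is a subbundle of $\sE^*\otimes\sO_\sZ$, so it defines a morphism $p\colon\sZ\to\PP(\sE^*)$.

On $Z$ the map $\beta$ gives a homomorphism $\sL_2\to\sL_1$ that vanishes exactly along $\PP(E^*)\times\PP(G)$. Since $\sZ_0$ is irreducible, we can scale $b$ so that it extends to $\sZ$ and does not vanish identically on $\sZ_0$. Its zero set $\Sigma$ is then the closure of $\PP(E^*)\times\PP(G)$, and $\|\beta(v)\|\leq\|v\|$ for all $v$. Call $v$ a \emph{unit lift} of $\beta(v)$ if $\|v\|=\|\beta(v)\|=1$.

We claim that every primitive $\lambda\in\sE^*$ has a unit lift. Otherwise all the points $[\lambda\otimes v]$ with $v\in G_\lambda$ specialise into $\Sigma$. The images of these specialisations under $\tau$ fill a linear space of dimension $r$. On the other hand, $(p,\tau)(\Sigma)$ is contained in the image of the proper morphism
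$$
\PP(\sE^*)\times\PP(\sG)\to\PP(\sE^*)\times\PP(T_\sigma),\qquad(\lambda,g)\mapsto(\lambda,\lambda\otimes g),
$$
which is defined everywhere by Step 2. The fibres of this image over $\PP(\sE^*)$ have dimension at most $r-1$. This proves the claim.

Let $v_1,v_2$ be unit lifts of $\lambda_1,\lambda_2$, and suppose that $\lambda_1,\lambda_2$ are independent modulo $t$. Consider the null vectors
$$
(s_1\lambda_1+s_2\lambda_2)\otimes(s_1v_1+s_2v_2)=s_1^2\,\lambda_1\otimes v_1+s_1s_2\,\gamma+s_2^2\,\lambda_2\otimes v_2 .
$$
Suppose that $\gamma\notin T_\sigma$. Then the points with $s_1=1$ and $s_2\in\C^*$ specialise into a single fibre of $\tau$. Their specialisations are separated by $p$, contradicting quasi-finiteness. So $\gamma\in T_\sigma$, and $s_1v_1+s_2v_2$ is a unit lift for every primitive $(s_1,s_2)\in\oo^2$.

Choose a basis $\lambda_i$ of $\sE^*$ and unit lifts $v_i$. By induction on the number of terms, $v_\lambda=\sum s_iv_i$ is a unit lift of every primitive $\lambda=\sum s_i\lambda_i$. Hence the unit ball of $G_\lambda$ is $\sG\oplus\oo v_\lambda$. Set $\sP=\sG\oplus\bigoplus\oo v_i$, and write $\lambda^2$ for $\lambda\otimes v_\lambda$. Then
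\begin{equation} \label{split}
\sD_\sigma=(\sE^*\otimes\sG)\oplus\Sym^2\sE^*=T_ES\cap\Hom(\sE,\sP).
\end{equation}
This proves (i) and (ii). Finally $\overline Z$ is the projective bundle $\PP(\sG\otimes\sO(-1)\oplus\sO(-2))$ over $\PP(\sE^*)$. It is smooth, so (iii) holds.
\end{proof}

\begin{lemma} \label{lembundles}
After shrinking $X^\circ$ and scaling $b$, there are vector bundles $\sD$, $\sE$ and $\sP$ on $X^\circ$ whose restrictions to every section $\sigma$ are $\sD_\sigma$ and lattices as in Proposition \ref{propcone}.
\end{lemma}

\begin{proof}
Choose $\sigma$ such that the length $\delta$ of $D_\sigma/\sD_\sigma$ is minimal, and choose a basis of $\sD_\sigma$ consisting of null vectors. As $\sH\to U$ is smooth, they extend to null vector fields on an \'etale neighbourhood $X'$ of $\sigma$. Their determinant with respect to a frame of $D$ has order at least $\delta$ on every section, and order $\delta$ on $\sigma$. By \eqref{test} it is $t^\delta$ times a unit, after shrinking $X'$. By minimality the vector fields form a basis of $\sD_{\sigma'}$ for every section $\sigma'$ of $X'$. By \eqref{test}, applied to $X'\times_XX'$, the subsheaf of $D$ that they generate descends to the image of $X'$. This defines $\sD$.

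Let $\lambda_0$ be a nowhere vanishing section of $E^*$ on $X^\circ_\K$. At each section, multiply $\sE$ and $\sP$ by a common scalar so that $\lambda_0$ is primitive. The lattices are then given by
$$
\sG=\{g\in G\mid\lambda_0\otimes g\in\sD\},\qquad \sE^*=\{\lambda\mid\lambda\otimes\sG\subset\sD\},\qquad \sP=\sD(\sE).
$$
These formulas also define lattices over the local ring of $X$ at the generic point of $X_0$. Put the maps involved into Smith normal form over this discrete valuation ring. After shrinking $X^\circ$ we obtain vector bundles whose formation commutes with restriction to sections, and the power of $t$ in (ii) does not depend on the section.
\end{proof}

\section{Extension of the tautological bundle} \label{sectionbundle}

Let $\eta$ be the generic point of $X_0$, let $R=\sO_{X,\eta}$, and let $\F$ be its fraction field. We use the same letters for the bundles above and for their stalks at $\eta$. A vector field $\theta\in T$ preserves $R$ and differentiates the elements of $V_\F=V\otimes\F$; we denote this operation by $\partial_\theta$. For $e\in\sE$, the class of $\partial_\theta e$ modulo $E$ is the value $\theta(e)$ of $\theta\in\Hom(E,V/E)$.

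\begin{lemma} \label{lemrelations}
\begin{itemize}
\item[(a)] Let $\theta_i\in\sD$ and $e_i\in\sE$ satisfy $\sum\theta_i(e_i)=0$. Then $\sum\partial_{\theta_i}e_i\in\sE$.
\item[(b)] Consider the $R$-linear map $\bigwedge^2\sD\to T_\F/\sD$ given by the Lie bracket. In case (S) it is zero. In case (O) it vanishes on the kernel of
$$
\textstyle\bigwedge^2(\sE^*\otimes\sP)\to\bigwedge^2\sE^*,\qquad(\lambda\otimes g)\wedge(\mu\otimes g')\mapsto b(g,g')\,\lambda\wedge\mu .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma$ be a section of $X^\circ$ and $\alpha\in\sD_\sigma$ a primitive null vector. Write $\alpha=f'(0)$ for a section $f$ of $\sH_\sigma$. Let $z$ be the coordinate on $\PP^1$, and set
$$
\Lambda=H^0(\PP^1_\oo,f^*T\otimes\sO(-\infty)).
$$
For $a\in\oo$, the infinitesimal deformations of $f$ that fix $f(a)$ are the sections $(z-a)\nu$ with $\nu\in\Lambda$. If $f(a)$ is a section of $X^\circ$, Proposition \ref{propcone}(iii) therefore gives
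\begin{equation} \label{tangent}
\{\nu(a)\mid\nu\in\Lambda\}=T_{f'(a)}\sN_{f(a)}\subset\sD_{f(a)}.
\end{equation}

(a) Over $\K$ we have $f(z)=A+\K(w_0+zw_1)$ for a fixed subspace $A$ and vectors $w_0,w_1$. A section of $f^*(V/E)$ that vanishes at infinity is a constant multiple of $w_1$. So $\nu|_A=\rho(\nu)\otimes w_1$ for a linear map $\rho\colon\Lambda\to A^*$. Write $f'(a)=\lambda\otimes v$ with $\lambda$ and $v$ primitive; then $v$ is proportional to $w_1$. The tangent vectors to $\sN_{f(a)}$ at $\lambda\otimes v$ have the form $\mu\otimes v+\lambda\otimes v'$, and every $\mu\in\sE^*_{f(a)}$ occurs. Restricting \eqref{tangent} to $A$, we find that $(\sE_{f(a)}\cap A)^*$ is a scalar multiple of $\rho(\Lambda)$. Thus $\sE_{f(a)}\cap A$ is a scalar multiple of $\sA=\sE_\sigma\cap A$.

The kernel of $f'\colon f^*\sE\to f^*\sP$ is a subbundle that equals $A\otimes\sO$ over $\K$. Near the section $z=0$, choose a frame of it that extends a basis of $\sA$. In terms of this basis the frame is a matrix $m(z)$ which is invertible over $\sO[1/t]$, with $m(0)=1$. So $\det m$ is a unit. Each $m(a)$ is a scalar multiple of an element of $\mathrm{GL}_{k-1}(\oo)$, hence lies in $\mathrm{GL}_{k-1}(\oo)$. By \eqref{test} the matrix $m$ is invertible over $\sO$. In other words, the constant vectors in $\sA$ are sections of $f^*\sE$. If $e$ is a local section of $\sE$ with $\alpha(e(\sigma))=0$, then $f^*e-e(\sigma)$ is a section of $f^*\sE$ that vanishes at $z=0$. Hence
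\begin{equation} \label{parallel}
\partial_\alpha e\in\sE_\sigma .
\end{equation}

Fix a frame $e_j$ of $\sE$, and consider the linear map on $\sD\otimes\sE$ given by $\theta\otimes e_j\mapsto\partial_\theta e_j$. We have to show that it sends the kernel of $\sD\otimes\sE\to\sP$ into $\sE$. By \eqref{test} and \eqref{parallel}, it suffices to see that at each section this kernel is generated by tensors $\alpha\otimes e$ with $\alpha$ null and $\alpha(e)=0$. The traceless elements of $\sE^*\otimes\sE$ are generated by the $\lambda\otimes e$ with $\lambda(e)=0$. This settles case (O) and the first summand of \eqref{split}. The kernel of $\Sym^2\sE^*\otimes\sE\to\sE^*$ comes from an irreducible representation of $\mathrm{GL}_k(\C)$, so it is generated by the $\lambda^2\otimes e$ with $\lambda(e)=0$.

(b) An element of $T_\F$ lies in $\sD$ if and only if it has integral pairing with every rational $1$-form $\omega$ such that $\omega(\sD)\subset R$. For such a form and $\theta,\theta'\in\sD$ we have $\omega([\theta,\theta'])\equiv-d\omega(\theta,\theta')$ modulo $R$. Shrink $X^\circ$ so that $\omega$ is regular on $X^\circ_\K$ and $\omega(\sD)\subset\sO_{X^\circ}$.

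Let $f_\varepsilon$ be the first order deformation of $f$ given by $\nu\in\Lambda$. Then
$$
d\omega(f',\nu)=\partial_z\big(\omega(\nu)\big)-\partial_\varepsilon\big(\omega(f_\varepsilon')\big).
$$
The function $\omega(\nu)$ is regular near $z=0$, by \eqref{tangent} and \eqref{test}. By \eqref{test} again, $(f,z)\mapsto\omega(f'(z))$ is regular on the open subset of $\sH\times\mathbb A^1$ that maps to $X^\circ$. So both terms are regular, and
$$
d\omega(\alpha,\alpha')\in\oo\qquad\text{for all }\alpha'\in T_\alpha\sN_\sigma .
$$
It remains to show that the $\alpha\wedge\alpha'$ generate the module in the statement. By Nakayama's lemma we can check this modulo $t$.

In case (O) that module is
$$
\textstyle\big(\Sym^2\sE^*\otimes\bigwedge^2\sP\big)\oplus\big(\bigwedge^2\sE^*\otimes\ker(b\colon\Sym^2\sP\to\oo)\big).
$$
We have the elements $(\lambda\otimes g)\wedge(\lambda\otimes g')$ and $(\lambda\otimes g)\wedge(\mu\otimes g)$, where $g$ is a smooth point of $\mathcal Q_0$ and $g'\perp g$. The squares $g^2$ span the kernel of $b_0$, since $\mathcal Q_0$ is integral. Write $\sP_0=W\oplus\ker b_0$, where $\dim W\geq4$ and $\dim\ker b_0\leq1$. The $g\wedge g'$ span $W\otimes\ker b_0$. They also span $\bigwedge^2W$, which is irreducible under the orthogonal group. So we obtain both summands.

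In case (S) take $\alpha=\lambda^2+\lambda\otimes g$, and take $\alpha'=2\lambda\mu+\mu\otimes g$ or $\alpha'=\lambda\otimes g'$. Separating the terms by their degree in $g$, we obtain
\begin{gather*}
\lambda^2\wedge\lambda\mu,\qquad(\lambda\otimes g)\wedge(\mu\otimes g),\qquad(\lambda\otimes g)\wedge(\lambda\otimes g'),\\
\lambda^2\wedge(\lambda\otimes g),\qquad\lambda^2\wedge(\mu\otimes g)-2\lambda\mu\wedge(\lambda\otimes g).
\end{gather*}
The first elements span the irreducible representation $\bigwedge^2\Sym^2\sE^*$. The next two kinds span $\bigwedge^2(\sE^*\otimes\sG)$. Polarising the fourth gives $\lambda^2\wedge(\mu\otimes g)+2\lambda\mu\wedge(\lambda\otimes g)$. Together with the fifth this yields every $\lambda^2\wedge(\mu\otimes g)$, and these span the remaining summand of $\bigwedge^2\sD$.
\end{proof}

\begin{lemma} \label{lemconstant}
Let $\sW\subset V_\F$ be an $R$-lattice such that $\partial_\theta\sW\subset\sW$ for all $\theta\in\sD$. Then $\sW=\sV\otimes_\oo R$ for a lattice $\sV\subset V$.
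\end{lemma}

\begin{proof}
We first show that a rational function $h$ on $X_0$ that is killed by $\sD$ is constant. Otherwise choose a value $a$ such that the zero divisor $\Delta$ of $h-a$ on $U_0$ is nonzero. A general curve in $\sH_0$ avoids the indeterminacy locus of $h$, which has codimension at least two \cite[II.3.7]{Kol96}. Along this curve $h$ is constant and different from $a$, so the curve is disjoint from $\Delta$. Since $\sH$ is smooth, the curve is the specialisation of a $\K$-line. This contradicts Lemma \ref{lemlinear}(c).

Set $\sV=\sW\cap V$. This is a lattice in $V$, and $\sV/t\sV\to\sW/t\sW$ is injective. Suppose that the images $y_i$ of a basis are dependent over $\C(X_0)$, and take a shortest relation $\sum h_iy_i=0$ with one coefficient equal to $1$. Applying $\partial_\theta$ shows that all $h_i$ are killed by $\sD$. So they are constant, a contradiction. Conclude with Nakayama's lemma.
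\end{proof}

\begin{proposition} \label{proplattice}
There is a lattice $\sV\subset V$ on which $b$ is integral, such that $\sW=\sV\otimes R$ has the following properties.
\begin{itemize}
\item[(a)] $\sE$ is a direct summand of $\sW$, and $b$ induces a surjection $\sW\to\sE^*$.
\item[(b)] $T=T_\F\cap\Hom(\sE,\sW/\sE)$.
\item[(c)] In case (O), the determinant of $b$ on $\sV$ has order at most one.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\sW_1\subset V_\F$ be the $R$-module generated by $\sE$ and the $\partial_\theta e$ with $\theta\in\sD$, $e\in\sE$. By Lemma \ref{lemrelations}(a) we have $\sW_1\cap E=\sE$ and $\sW_1/\sE=\sP$. We construct a $\sD$-stable lattice $\sW$.

\emph{Case (S).} Set $\sW=\sW_1$. The module $\sD$ is generated by elements $\theta=\lambda\otimes v$. Given such a $\theta$, choose a primitive $e\in\sE$ with $\lambda(e)=0$; this is possible since $k\geq2$. Then $\partial_\theta e\in\sE$. By \eqref{split} we have $\sD(e)=\sP$, so $\sW$ is generated by $\sE$ and the $\partial_{\theta'}e$ with $\theta'\in\sD$. By Lemma \ref{lemrelations}(b),
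$$
\partial_\theta\partial_{\theta'}e=\partial_{\theta'}\partial_\theta e+\partial_{[\theta,\theta']}e\in\sW .
$$
Thus $\sW$ is $\sD$-stable, and it satisfies (a) by Proposition \ref{propcone}(ii).

\emph{Case (O).} Choose dual bases $e_i$, $\lambda_i$ of $\sE$, $\sE^*$. Choose an orthogonal basis $g_1,\dots,g_r$ of $\sP$ such that $q_a=b(g_a,g_a)$ is a unit for $a=1,2$. Let $v_a\in\sW_1$ lift $g_a$, set $\theta_{ia}=\lambda_i\otimes g_a$, and write $\partial_{ia}$ for $\partial_{\theta_{ia}}$. Set $\zeta_{ij}=q_1^{-1}[\theta_{i1},\theta_{j1}]\in T$. Lemma \ref{lemrelations} gives
$$
\partial_{ia}e_j\equiv\delta_{ij}v_a \pmod{\sE},\qquad [\theta_{ia},\theta_{jc}]\equiv\delta_{ac}\,q_a\zeta_{ij}\pmod{\sD}.
$$
Differentiating the identity $b(\partial_{j1}e_l,e_m)=0$, we obtain
\begin{equation} \label{levi}
b(\partial_{\zeta_{ij}}e_l,e_m)=\delta_{il}\delta_{jm}-\delta_{jl}\delta_{im}.
\end{equation}
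For each $i$ fix an index $j\neq i$ and set $w_i=\partial_{\zeta_{ij}}e_j$. By \eqref{levi} we have $b(w_i,e_m)=-\delta_{im}$. So the $e_i$, $v_a$, $w_i$ form a basis of a lattice $\sW$, which satisfies (a).

Modulo $\sW_1$ we have
$$
\partial_{ia}v_c\equiv\partial_{ia}\partial_{jc}e_j=\partial_{jc}\partial_{ia}e_j+\partial_{[\theta_{ia},\theta_{jc}]}e_j\equiv\delta_{ac}\,q_aw_i .
$$
Thus $\sW$ is generated by $\sW_1$ and its derivatives along $\sD$. Given $l$ and $c$, choose $a\in\{1,2\}$ with $a\neq c$. Then $\partial_{lc}v_a\in\sW_1$ and $[\theta_{lc},\theta_{ia}]\in\sD$, so
$$
\partial_{lc}\partial_{ia}v_a=\partial_{ia}\partial_{lc}v_a+\partial_{[\theta_{lc},\theta_{ia}]}v_a\in\sW .
$$
Since $q_a$ is a unit, this shows that $\partial_{lc}w_i\in\sW$. So $\sW$ is $\sD$-stable.

In both cases Lemma \ref{lemconstant} gives $\sW=\sV\otimes R$. The module $\{y\mid b(y,\sW)\subset R\}$ is $\sD$-stable and contains $\sE$, so it contains $\sW$. Hence $b$ is integral on $\sV$. In case (O) its determinant on $\sW$ is, up to a unit, its determinant on $\sP$. This proves (c).

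As $\sW$ is constant, $T$ is contained in the right-hand side of (b). In case (S) the right-hand side is $\sD$, which lies in $T$. In case (O) it is an extension of $\bigwedge^2\sE^*$ by $\sD$, and by \eqref{levi} the elements $\zeta_{ij}\in T$ generate the quotient. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmain}]
Let $\sV$ be as in Proposition \ref{proplattice}, and set $M=\IG(\sV,b)$. By (a) the form $b_0$ has rank at least $2k$. Together with (c), this shows that Lemma \ref{lemmodel} applies. By (a) the identification $X_\K=M_\K$ extends to a morphism $\operatorname{Spec}R\to M$ with image in the smooth locus of $M$ over $\oo$. By (b) its differential is an isomorphism. So $\eta$ maps to the generic point of $M_0$, and the two local rings coincide.

Thus the normal schemes $X$ and $M$ are isomorphic in codimension one. Their special fibres are integral and principal, so the ample bundle $L$ corresponds to the Pl\"ucker bundle of $M$. Hence $X\simeq M$. Since $X$ is regular, $b$ has simple degenerations by Lemma \ref{lemmodel}.

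We return to the curve $C$. By Lemma \ref{lemgeneric} the space $(V,b)$ is defined over $\C(C)$. A lattice over the henselisation at $c$ comes from a unique lattice over $\sO_{C,c}$. For all but finitely many $c$ we can use the lattice generated by one fixed basis of $V$. So the lattices glue to a vector bundle $\sV$ on $C$, and the values of $b$ on $\sV$ generate a line bundle. The birational map $X\dashrightarrow\IG(\sV,b)$ is an isomorphism over every henselisation, so it is an isomorphism.
\end{proof}

\section{Proofs of main results}

Let $\varphi\colon X\to Y$ be an elementary contraction of fibre type of a manifold. A prime divisor that does not dominate $Y$ has degree zero on the extremal ray, so it is a union of fibres. In particular the preimage of a prime divisor of $Y$ is irreducible.

\begin{proof}[Proof of Theorem \ref{thmmain} and Corollary \ref{corfibres}]
The fibres of $\varphi$ are irreducible. By Lemma \ref{lemgeneric} there is a section, so they are generically reduced. The Pl\"ucker bundle of the generic fibre extends to a line bundle $L$ on $X$, and $-K_X\equiv\iota L$ over $C$. So every contracted curve has anticanonical degree at least $\iota$, and Proposition \ref{propmain} applies. The corollary follows from the definition of simple degenerations.

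Conversely, let $b$ have simple degenerations. By Lemma \ref{lemmodel} the scheme $\IG(\sV,b)$ is a manifold and its fibres over $C$ are integral. Its relative Picard group is therefore generated by the Pl\"ucker bundle, and the anticanonical class is $\iota$ times this generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbase}]
Removing a subset of codimension at least two, we may assume that $Y$ is smooth and $\varphi$ is flat. The fibres over a dense open set are isomorphic to $S$. Let $\Delta_1,\dots,\Delta_s$ be the divisorial components of its complement, and write $\varphi^*\Delta_i=m_iD_i$ with $D_i$ prime.

Let $C\subset Y$ be a general complete intersection curve. Then $\varphi^{-1}(C)$ is smooth, and all components of the fibre over a point of $C\cap\Delta_i$ have multiplicity $m_i$. By Lemma \ref{lemgeneric} the fibration $\varphi^{-1}(C)\to C$ has a section, so $m_i=1$. By adjunction and the assumption on the length, it satisfies the hypotheses of Proposition \ref{propmain}. So its fibres are as in Corollary \ref{corfibres}. As $C$ varies, the points of $C\cap\Delta_i$ cover a dense open subset of $\Delta_i$.
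\end{proof}

\end{document}
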